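\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tg}{\mathbb T^2_\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\U}{\mathcal U}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Zakharov system with rough wave data]{Global well-posedness of the two-dimensional Zakharov system with wave data below $L^2$}
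\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Zakharov system on a two-dimensional torus of arbitrary period, with Schr\"odinger data in $H^s$ of mass below that of the ground state and wave data in $H^r$. Earlier results require $r\ge0$. We prove global well-posedness for $\frac12<s<1$, $-\frac12\le r\le0$ and $3s+r\ge\frac32$, together with a Lipschitz estimate for the flow in $L^2\times H^{-1/2}$. On the square torus this estimate fails as soon as $3s+r<\frac32$. On $\R^2$ we obtain global well-posedness down to $(s,r)=(\frac12,-\frac12)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Zakharov system
\[
i\p_tu+\Delta u=nu,\qquad \p_t^2n-\Delta n=\Delta|u|^2,\qquad (u,n,\p_tn)|_{t=0}\in H^s\times H^r\times|\nabla|H^r
\]
on $Z=\Tg:=\R^2/(2\pi\gamma_1\Z\times2\pi\gamma_2\Z)$ or $Z=\R^2$. It describes Langmuir waves in a plasma \cite{Z72}; $u$ is complex and $n$ is real. We use the equivalent system for $u$ and $w:=n+i|\nabla|^{-1}\p_tn$,
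\begin{equation}\label{Z}
\left\{\begin{aligned}
&i\p_tu+\Delta u=nu,\qquad n=\Re w,\\
&i\p_tw-|\nabla|w=|\nabla||u|^2,\\
&(u,w)|_{t=0}=(u_0,w_0)\in H^s\times H^r.
\end{aligned}\right.
\end{equation}

The flow conserves $\|u\|_{L^2}$ and the Hamiltonian
\[
H(u,w):=\|\nabla u\|_{L^2}^2+\tfrac12\|w\|_{L^2}^2+\int_Z(\Re w)|u|^2.
\]
Let $Q$ be the ground state of the cubic NLS on $\R^2$. If $\|u\|_{L^2}\le m<\|Q\|_{L^2}$, the sharp Gagliardo--Nirenberg inequality gives, with $C=C(m,Z)$,
\begin{equation}\label{coer}
C^{-1}(\|\nabla u\|_{L^2}^2+\|w\|_{L^2}^2)-C\le H(u,w)\le C(\|\nabla u\|_{L^2}^2+\|w\|_{L^2}^2)+C;
\end{equation}
see \cite[Section 1]{K12}. By the local theory of \cite{BC96,K11}, finite energy solutions with such mass are global. Blow-up occurs at masses arbitrarily close to that of $Q$ \cite{GM94,KM13}.

Below the energy space, global solutions have been constructed by the $I$-method of \cite{CKSTT02}. On $\R^2$ this was done by Fang, Pecher and Zhong \cite{FPZ}, Pecher \cite{P12} and Kishimoto \cite{K12}, and the last two papers allow some $r<0$. On $\Tg$, Kishimoto \cite{K12} treated $r=0$, $s>\frac9{14}$. Wang \cite{W26} recently reached $r=0$, $s>\frac12$ by adding quartic and quintic corrections to Kishimoto's modified energy. The same paper shows that small solutions can blow up when $r=0$, $s<\frac12$.

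The restriction $r\ge0$ on the torus has a definite cause. For $r<0$ the solution map is not $C^2$ \cite[Theorem 1.2]{K11}, so the usual iteration is not available. To our knowledge not even local well-posedness was known for any $r<0$. Our main result removes this restriction.

\begin{thm}\label{main}
Let $1>s>\frac12$, $0\ge r\ge-\frac12$ and $3s+r\ge\frac32$, and let $\gamma$ be arbitrary. For all data on $\Tg$ with $\|u_0\|_{L^2}<\|Q\|_{L^2(\R^2)}$, \eqref{Z} has a solution in $C(\R;H^s\times H^r)$. It is unique in this class, and on bounded time intervals it depends continuously on the data in $H^s\times H^r$. Any two such solutions which are bounded by $R$ in $C([-T,T];H^s\times H^r)$ satisfy
\begin{equation}\label{lip}
\sup_{|t|\le T}\|(u-u',w-w')(t)\|_{L^2\times H^{-1/2}}\le C(R,T)\|(u_0-u_0',w_0-w_0')\|_{L^2\times H^{-1/2}}.
\end{equation}
If also $r\ge s-1$, then for every $\e>0$
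\begin{equation}\label{growth}
\sup_{|t|\le T}\big(\|u(t)\|_{H^s}+\|w(t)\|_{H^r}\big)\le C(1+T)^{\frac{1-s}{2s-1}+\e},
\end{equation}
where $C$ depends on $s,r,\e,\gamma$, the norm of the data and the gap $\|Q\|_{L^2}-\|u_0\|_{L^2}$.
\end{thm}

The condition $3s+r\ge\frac32$ cannot be relaxed in this statement.

\begin{thm}\label{sharp}
Let $\gamma=(1,1)$, $s\ge\frac12$, $r\ge-\frac12$ and $3s+r<\frac32$. There are smooth solutions $(u_j,w_j)$ and $(u_j',w_j')$, tending to zero in $C([0,1];H^s\times H^r)$, such that
\[
\frac{\|(u_j-u_j',w_j-w_j')(1)\|_{L^2\times H^{-1/2}}}{\|(u_j-u_j',w_j-w_j')(0)\|_{L^2\times H^{-1/2}}}\to\infty .
\]
\end{thm}

\begin{rem}
(i) The range in Theorem \ref{main} contains $(s,r)=(\frac58,-\frac38)$ and $(\frac23,-\frac12)$. The case $r=0$ recovers \cite[Theorem 1.1]{W26} with the same growth exponent, and adds unconditional uniqueness.

(ii) For $s>\frac12$ and $0\ge r\ge-\frac12$, global solutions exist also when $3s+r<\frac32$, by Proposition \ref{tails} and the Arzel\`a--Ascoli theorem. Theorem \ref{sharp} rules out \eqref{lip} there, but we do not decide whether these solutions are unique. We do not claim that the line is optimal for every period, or that $r\ge-\frac12$ is necessary.
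\end{rem}

In the plane no relation between $s$ and $r$ is needed.

\begin{thm}\label{plane}
Let $1>s\ge\frac12$, $0\ge r\ge-\frac12$ and $(s,r)\ne(\frac12,0)$. Then \eqref{Z} on $\R^2$ is globally well-posed in $H^s\times H^r$ for data with $\|u_0\|_{L^2}<\|Q\|_{L^2}$, with uniqueness in the class of \cite{BHHT}. If $s>\frac12$ and $r\ge s-1$, then \eqref{growth} holds.
\end{thm}

\begin{rem}
The range obtained in \cite{K12} is $0\ge r\ge s-1$, $s>\frac{9+3r}{14+8r}$, whose lowest corner is near $(0.699,-0.301)$. Theorem \ref{plane} reaches $r=-\frac12$, below which the solution map on $\R^2$ is not $C^2$ \cite{BHHT}. It does not reach the space $L^2\times H^{-1/2}$ of the local theory in \cite{BHHT}.
\end{rem}

The proof has two parts. First, in place of successive corrections to the energy, we use the Moreau--Yosida regularization of the operator $-\Delta+n(t)$. Its time derivative has a short exact formula, which leads to a priori bounds down to $H^{1/2}\times H^{-1/2}$. The idea of recovering Sobolev norms from a family of resolvent quantities is borrowed from the integrable setting \cite{KVZ}, and we use frequency envelopes as in \cite{T01}.

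Second, we build a local theory for $r<0$ on time scales that depend on the frequency, in the spirit of \cite{BGT,IKT}. The correct scale at frequency $\mu$ is $\mu^{4r/3}$. It comes from a trilinear estimate (Lemma \ref{free}), proved by a variant of Zygmund's $L^4$ argument \cite{Zy74}; see \cite{BBZ} for related estimates with static $L^2$ potentials. Differences of solutions are then controlled by Young integration, a tool used for dispersive equations in \cite{G12}.

Section 2 contains the function spaces and multilinear estimates, and Section 3 the modified energy. Theorems \ref{main} and \ref{sharp} are proved in Section 4, and Theorem \ref{plane} in Section 5. The Appendix proves Lemma \ref{free}.

\section{Function spaces and preliminary lemmas}

Everything before Section \ref{secstab} holds for both $Z=\Tg$ and $Z=\R^2$. By time reversal we consider only $t\ge0$. We write $\|\cdot\|$ for the $L^2$ norm in space or in spacetime. For a solution of \eqref{Z} we put
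\[
w_\lin(t):=e^{-it|\nabla|}w_0,\qquad z(t):=w(t)-w_\lin(t)=-i\int_0^te^{-i(t-t')|\nabla|}|\nabla||u|^2\,dt'.
\]
Note that $\p_tn=|\nabla|\Im w$. A solution is \emph{smooth} if it is continuous in time with values in every $H^k\times H^k$. Smooth data with $\|u_0\|<\|Q\|$ give global smooth solutions, by \eqref{coer} and the standard persistence of regularity \cite{AA84,BC96,K11}.

The letters $\ka,\la,\mu$ denote dyadic numbers $\ge1$. Let $P_{\le\mu}$ be the usual smooth cutoff, with symbol $1$ for $|\xi|\le\mu$ and $0$ for $|\xi|\ge2\mu$. Put $P_1=P_{\le1}$ and $P_\mu=P_{\le\mu}-P_{\le\mu/2}$ for $\mu\ge2$. Given a dyadic $\mu_0$, we decompose $f=\sum_{\mu\ge\mu_0}f_\mu$, where $f_{\mu_0}=P_{\le\mu_0}f$ and $f_\mu=P_\mu f$ for $\mu>\mu_0$. A function \emph{has frequency} $\mu$ if its Fourier support lies in that of the corresponding multiplier. We take $\mu_0=1$ except in Section \ref{secac}.

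\begin{defn}
Let $A,N\ge1$, $0<\ell\le\frac65$ and $0\le\e<\ell/2$, where $\e=0$ is allowed only if $\ell\ge1$. Put
\[
\bar\mu:=\max\{\mu,N\},\qquad L_\mu:=A\bar\mu^\ell,\qquad h_\mu:=\bar\mu^\e L_\mu^{-1/2}.
\]
Let $S_{\le M}$ be the sharp spacetime Fourier cutoff to $|\tau+|\xi|^2|\le M$, let $S_{>M}=1-S_{\le M}$, and define
\[
\|f\|_{Y_\mu}:=L_\mu^{1/2}\|f\|+\sup_{M>0}M^{1/2}\|S_{>M}f\|.
\]
\end{defn}

The sequence $h_\mu$ is nonincreasing. The constants in the estimates of this section do not depend on $A$, $N$, $\mu_0$. Any $f$ can be split as
\begin{equation}\label{split}
f=\sum_{M=2^jL_\mu,\ j\ge0}f^M,\qquad f^M=S_{\le M}f^M,\qquad\|f^M\|\lec M^{-1/2}\|f\|_{Y_\mu}.
\end{equation}

\begin{lem}\label{str}
If $f$ has frequency $\mu$, then $\|f\|_{L^2_tL^4_x}\lec h_\mu^{1/2}\|f\|_{Y_\mu}$.
\end{lem}

\begin{proof}
We use the Strichartz estimate $\|e^{it\Delta}P_{\le2\mu}\varphi\|_{L^4(I\times Z)}\lec\mu^{\e/2}\|\varphi\|$. On $\Tg$ it holds for $\e>0$, $|I|\le1$ by \cite{BD15}, and for $\e=0$, $|I|\le\mu^{-1}$ by \cite{BGT}. On $\R^2$ it is classical. Let $F=e^{-it\Delta}f^M$, so that $\|\p_tF\|\le M\|F\|$. If $|I|=M^{-1}$, then Duhamel's formula and H\"older's inequality give
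\[
\|f^M\|_{L^2_IL^4}\lec\mu^{\e/2}M^{1/4}\big(\|F\|_{L^2_IL^2}+M^{-1}\|\p_tF\|_{L^2_IL^2}\big).
\]
Sum the squares over a partition of $\R$ into such intervals, and then sum over $M$.
\end{proof}

Fix an interval $I$ and a function $V$ on $I\times Z$. Let $K_V(\la,\mu)$ be the supremum of $|\iint Vf\bar g|$ over all $f,g$ of frequencies $\la,\mu$ such that $\|f\|_{Y_\la},\|g\|_{Y_\mu}\le1$ and one of $f,g$ vanishes for $t\notin I$. Since $K_V(\mu,\la)=K_{\bar V}(\la,\mu)$, it is enough to estimate it for $\la\ge\mu$. Put
\[
[V]_\la:=\|P_{\le4\la}V\|_{L^\infty_IL^2}+\la^{-1}\|P_{\le4\la}\p_tV\|_{L^\infty_IL^2}.
\]

\begin{lem}\label{tri}
We have
\begin{align}
K_V(\la,\mu)&\lec\|P_{\le4\la}V\|_{L^\infty_IL^2}\min\{h_\mu,\mu L_\mu^{-1}\}&&(\mu\le\la\le4\mu),\label{diag}\\
K_V(\la,\mu)&\lec[V]_\la\,\frac{(\mu h_\mu)^{2/3}}{\la+L_\la^{1/2}}&&(\la\ge8\mu).\label{off}
\end{align}
\end{lem}

\begin{proof}
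We may replace $V$ by $P_{\le4\la}V$. Then \eqref{diag} follows from Lemma \ref{str} and the inequalities of H\"older and Bernstein. In the same way,
\[
\|g\|_{L^2L^\infty}\lec\min\{(\mu h_\mu)^{1/2},\mu h_\mu\}\le(\mu h_\mu)^{2/3}=:\Gamma,
\]
so $K_V\lec[V]_\la\Gamma L_\la^{-1/2}$. It remains to prove $K_V\lec[V]_\la\Gamma\la^{-1}$ for $\la\ge8\mu$.

Let $M=\la^2/32$. Extend $V$ continuously by constants outside $I$ and mollify it in time. This gives $V^\flat$ with time frequencies in $[-M,M]$ and $\|V-V^\flat\|_{L^\infty L^2}\lec\la^{-1}[V]_\la$. The contributions of $(V-V^\flat)f\bar g$ and $V^\flat(S_{>M}f)\bar g$ are thus $O([V]_\la\Gamma\la^{-1})$. So is that of $V^\flat S_{\le M}f\,\overline{S_{>M}g}$, because
\[
\|S_{\le M}f\,\overline{S_{>M}g}\|_{L^1L^2}\lec\la^{-1}\min\{h_\la^{1/2}\mu^{1/2},L_\la^{-1/2}\mu\}\le\Gamma\la^{-1}.
\]
The remaining term integrates to zero, since the values of $|\xi|^2$ on the Fourier supports of $f$ and $g$ differ by at least $3\la^2/16>3M$.
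\end{proof}

For free waves, \eqref{diag} can be improved. The exponent $\frac34$ below is responsible for the condition $3s+r\ge\frac32$.

\begin{lem}\label{free}
Let $\mu_0=1$, $\mu\le\la\le4\mu$ and $V=e^{\pm it|\nabla|}\varphi$. Then
\[
K_V(\la,\mu)\lec\big(L_\mu^{-3/4}+L_\mu^{-1/4}\mu^{-1/3}\big)\|P_{\le4\la}\varphi\|.
\]
\end{lem}

The proof is in the Appendix. Testing against free waves, we obtain from these two lemmas
\begin{equation}\label{wave}
\Big\|\int_Ie^{it|\nabla|}|\nabla|P_\ka|u|^2\,dt\Big\|\lec\ka\sum_{\mu\gec\ka}k_\mu x_\mu^2+\sum_{\la\sim\ka}x_\la\sum_{\mu\le\la}(\mu h_\mu)^{2/3}x_\mu .
\end{equation}
Here $x_\mu=\|\mathbf 1_Iu_\mu\|_{Y_\mu}$, and $k_\mu$ is either $h_\mu$ or, if $\mu_0=1$, the factor in Lemma \ref{free}.

\begin{lem}\label{mod}
Let $I=[t_0,t_1]$ and $\frac12<s_0<1$. Let $n\in C(I;H^{-1/2})$ be real, and let $v\in C(I;H^{s_0})$ solve
\begin{equation}\label{linear}
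i\p_tv+\Delta v=nv.
\end{equation}
Put $x_\mu:=\|\mathbf 1_Iv_\mu\|_{Y_\mu}$ and $d_\mu:=L_\mu^{1/2}\|v_\mu\|_{L^2_IL^2}+\|v_\mu(t_0)\|+\|v_\mu(t_1)\|$. Then $\sup_\mu\mu^{s_0-1}x_\mu<\infty$, and
\begin{equation}\label{sys}
x_\mu\lec d_\mu+\sum_\la K_n(\la,\mu)x_\la .
\end{equation}
\end{lem}

\begin{proof}
We have $(i\p_t+\Delta)(\mathbf 1_Iv_\mu)=\mathbf 1_I(nv)_\mu+iv_\mu(t_0)\delta_{t_0}-iv_\mu(t_1)\delta_{t_1}$. With $S_M=S_{\le2M}-S_{\le M}$, this gives
\[
M^{1/2}\|S_M\mathbf 1_Iv_\mu\|\lec d_\mu+M^{-1/2}\|S_M\mathbf 1_I(nv)_\mu\|.
\]
If $M\ge L_\mu$, then every $g=S_Mg$ with $\|g\|=M^{-1/2}$ has $\|g\|_{Y_\mu}\lec1$. By duality the last term is therefore bounded by the sum in \eqref{sys}. The values $M\le L_\mu$ contribute $O(d_\mu)$ to $x_\mu$, so \eqref{sys} follows.

The Sobolev product rule gives $nv\in C(I;H^{s_0-3/2})$. Using this in the last display for $M\ge\mu$, and $\|v_\mu\|=O(\mu^{-s_0})$ for $M\le\mu$, we get $x_\mu=O(\mu^{1-s_0})$.
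\end{proof}

\section{Modified energy and the resolvent}

For dyadic $\ka$, let $\|f\|_{H^\sigma_\ka}:=\|(\ka^2-\Delta)^{\sigma/2}f\|$ and
\[
J:=\ka^2(\ka^2-\Delta)^{-1},\qquad e_\ka:=\|\nabla J^{1/2}u\|^2+\|J^{1/2}w\|^2.
\]
The operator $J^{1/2}$ plays the role of the operator $I$. The quantity $e_\ka$ increases with $\ka$. Comparing symbols, we have for $0<s<1$
\begin{equation}\label{equiv}
\|u\|^2+\sum_\ka\ka^{2s-2}e_\ka\sim\|u\|_{H^s}^2+\|w\|_{H^{s-1}}^2,\qquad
\sum_{\la\ge\ka}\frac{e_\la}\la\sim\|(\nabla u,w)\|_{H_\ka^{-1/2}}^2.
\end{equation}
In this section $(u,w)$ is a smooth solution, $\ka$ is large depending on $m$, and
\[
\|u\|\le m<\|Q\|,\qquad\sum_{\la\ge\ka}\la^{-1}e_\la\le\eta^2\le1.
\]
Since $\||f|^2\|_{H^{1/2}_\ka}\lec\ka^{1/2}\|f\|_{L^4}^2+\|f\|_{H^{3/4}}^2$, we have $|\int n|f|^2|\le\frac12\|\nabla f\|^2+C\ka\|f\|^2$. Hence $-\Delta+n\ge-C\ka$, and
\[
U:=\ka^2(\ka^2-\Delta+n)^{-1}u
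\]
satisfies $\|U\|\le(1+C/\ka)m\le\frac12(m+\|Q\|)$. Our modified energy is
\begin{equation}\label{E}
E_\ka:=\min_{f\in H^1}\Big\{\|\nabla f\|^2+\int n|f|^2+\ka^2\|u-f\|^2+\tfrac12\|J^{1/2}w\|^2\Big\}.
\end{equation}
The minimum is attained at $f=U$, so that
\begin{equation}\label{E2}
E_\ka=\ka^2\|u\|^2-\ka^4\langle(\ka^2-\Delta+n)^{-1}u,u\rangle+\tfrac12\|J^{1/2}w\|^2.
\end{equation}

\begin{prop}[Fixed-time comparison]\label{fixed}
There is $C=C(m,Z)$ with $C^{-1}e_\ka-C\le E_\ka\le Ce_\ka+C$.
\end{prop}

\begin{proof}
We have $\|(1-J^{1/2})n\|_{H^{-1/2}}\lec\|n\|_{H^{-1/2}_\ka}\lec1$. So the expression minimized in \eqref{E} equals
\[
H(f,J^{1/2}w)+\ka^2\|u-f\|^2+O\big(\|f\|^{1/2}\|f\|_{H^1}^{3/2}\big).
\]
Also $\|\nabla f\|^2+\ka^2\|u-f\|^2\ge\|\nabla J^{1/2}u\|^2$, with equality for $f=Ju$. Apply \eqref{coer} with $f=U$ for the lower bound and with $f=Ju$ for the upper bound. The error term is absorbed by Young's inequality.
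\end{proof}

\begin{prop}\label{der}
Let $\psi:=(\ka^2-\Delta)^{-1}\p_tn$. Then
\begin{equation}\label{id}
\frac{dE_\ka}{dt}=-\int\psi\,\big(2|\nabla U|^2+\ka^2|u-U|^2+2n|U|^2\big).
\end{equation}
Moreover, with $\|f\|_{\mathcal B}:=\sum_{\mu\ge1}\mu^{1/2}\|P_\mu f\|_{L^4}$,
\begin{equation}\label{id2}
\frac{dE_\ka}{dt}=-\int\psi\,\big(2|\nabla Ju|^2+\ka^2|(1-J)u|^2\big)+O\big(\eta^2(e_\ka+\|Ju\|_{\mathcal B}^2)\big).
\end{equation}
\end{prop}

\begin{proof}
The resolvent commutes with $-\Delta+n$. Differentiating \eqref{E2} therefore gives
\[
\frac{dE_\ka}{dt}=\int\p_tn\,|U|^2-\int(J\p_tn)|u|^2=\int\psi\,\big((\ka^2-\Delta)|U|^2-\ka^2|u|^2\big).
\]
Expand $\Delta|U|^2$ and insert $-\Delta U=\ka^2(u-U)-nU$ to obtain \eqref{id}.

Next let $U':=U-Ju=-(\ka^2-\Delta)^{-1}(nU)$ and $B:=\|Ju\|_{\mathcal B}$. The fractional Leibniz rule, the embedding $H^{1/2}\subset L^4$ and duality give
\[
\|fg\|_{H^{\pm1/2}_\ka}\lec\|f\|_{H^{\pm1/2}_\ka}\|g\|_{\mathcal B}.
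\]
By Bernstein's inequality, $\ka^{1/2}\|U'\|_{\mathcal B}\lec\|U'\|_{H_\ka^{3/2}}=\|nU\|_{H_\ka^{-1/2}}\lec\eta\|U\|_{\mathcal B}$. As $\ka$ is large, $\|U\|_{\mathcal B}\lec B$. By the Sobolev embedding and \eqref{equiv},
\[
\|\nabla U'\|_{L^4}+\ka\|U'\|_{L^4}\lec\eta B,\qquad\|\nabla Ju\|_{L^4}+\ka\|(1-J)u\|_{L^4}\lec\ka\eta.
\]
Also $\|\psi\|\le\ka^{-1}e_\ka^{1/2}\le1$. Thus replacing $U$ by $Ju$ in the first two terms of \eqref{id} costs $O(\eta^2e_\ka^{1/2}B+\eta^2B^2)$. Since $\|\psi\|_{H^{1/2}_\ka}\lec\eta$, the third term is at most $2\|\psi U\|_{H_\ka^{1/2}}\|nU\|_{H_\ka^{-1/2}}\lec\eta^2B^2$.
\end{proof}

\section{Global solutions for the periodic case}

\subsection{Almost conservation law}\label{secac}

Let $N$ be a large dyadic number. An \emph{envelope} is a sequence $(\La_\mu)$ with
\[
1\le\La_\mu\le\La_{2\mu}\le2^{3/5}\La_\mu,\qquad\La_\mu=\La_N\quad(\mu\le N),\qquad\eta^2:=\sum_{\ka\ge N}\ka^{-1}\La_\ka^2\le1.
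\]
In the next two statements $(u,w)$ is a smooth solution with $\|u\|\le m<\|Q\|$, the interval $I=[t_0,t_1]$ has length at most $1$, and on $I$ we assume
\begin{equation}\label{boot}
e_\ka(t)\le\La_\ka^2\qquad(\ka\ge N).
\end{equation}
We start the dyadic decomposition at $\mu_0\sim\La_N$. Then $\|u_\mu\|\lec\La_\mu/\mu$ and $\|P_{\le\mu}w\|\lec\La_\mu$ for all $\mu\ge\mu_0$, and $\sum_{\mu\ge\mu_0}(\La_\mu/\mu)^{1/3}\lec1$.

\begin{lem}\label{env}
Suppose that $\|P_{\le\mu}w\|_{L^\infty_IL^2}\lec\La'_\mu$, where $\La_\mu'/\La_\mu$ is nonincreasing and at most $1$. If $\rho:=\sup_\mu\La_\mu'h_\mu$ is sufficiently small, then
\[
\|\mathbf 1_Iu_\mu\|_{Y_\mu}\lec y_\mu:=L_\mu^{1/2}\La_\mu/\mu .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{mod} with $v=u$. Then $d_\mu\lec y_\mu$, and $K_n(\la,\mu)\lec\rho$ for $\la\sim\mu$ by \eqref{diag}. Let
\[
\rho_\mu:=\La_\mu'\mu^{-1}(\mu h_\mu)^{2/3}\le\rho^{2/3}(\La_\mu/\mu)^{1/3}.
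\]
Since $[n]_\la\lec\La'_\la$, \eqref{off} gives for $\la\ge8\mu$
\[
K_n(\la,\mu)y_\mu\lec\rho_\mu y_\la,\qquad K_n(\la,\mu)y_\la\lec\rho_\mu(\mu/\la)^{1/5}y_\mu.
\]
Hence $\sum_\la K_n(\la,\mu)y_\la\lec\rho^{2/3}y_\mu$. As $u$ is smooth, $\sup_\mu x_\mu/y_\mu$ is finite, so the sum in \eqref{sys} can be absorbed.
\end{proof}

\begin{prop}[Almost conservation law]\label{ac}
Let $A=1$ and $p:=\frac\ell2+\e\le\frac12$, and let $\sup_\mu\La_\mu h_\mu$ be sufficiently small. Then for $\ka\ge N$,
\[
|E_\ka(t_1)-E_\ka(t_0)|\lec\omega\La_\ka^2,\qquad\omega:=\sup_{\la\ge N}\la^{p-1}\La_\la+\eta^2\big(1+N^p\La_N^{-1}\big).
\]
\end{prop}

\begin{proof}
We integrate \eqref{id2} and use Lemma \ref{env} with $\La'=\La$. By Lemma \ref{str},
\[
\|Ju\|_{L^2_I\mathcal B}\lec\sum_{\mu\ge\mu_0}\min\{1,\ka^2\mu^{-2}\}\,\mu^{-1/2}\bar\mu^{p/2}\La_\mu\lec N^{p/2}\La_N^{1/2}+\La_\ka,
\]
where the two terms come from $\mu\le N$ and $\mu>N$. So the error term in \eqref{id2} is acceptable.

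For the main term put $m_\mu=\min\{\mu,\ka\}$ and $\Theta_\mu=\max\{1,\mu/\ka\}$. The symbols of $\nabla J$ and $\ka(1-J)$ are $O(m_\mu)$ at frequency $\mu$. Since $\p_t^2n=\Delta(n+|u|^2)$ and $\|u\|_{L^4}^2\lec\La_N$, we have $[\psi]_\la\lec\ka^{-2}m_\la\La_\ka$. By Lemma \ref{tri}, the integral of the main term is bounded by a constant times
\begin{equation}\label{cubic}
\ka^{-2}\La_\ka\Big(\sum_\mu m_\mu^3h_\mu y_\mu^2+\sum_\la m_\la^2\la^{-1}y_\la\sum_{\mu\le\la}m_\mu(\mu h_\mu)^{2/3}y_\mu\Big).
\end{equation}
We have $\bar\mu\le\ka\Theta_\mu$ and $\La_\mu\le\La_\ka\Theta_\mu^{3/5}$. Also $L_\mu^{1/2}\le h_\mu L_\mu=\bar\mu^p$ and $h_\mu^{2/3}L_\mu^{1/2}\le\bar\mu^{1/3}$. Therefore
\begin{gather*}
m_\mu^3h_\mu y_\mu^2\le\ka^p\La_\ka^2m_\mu\Theta_\mu^{-3/10},\qquad m_\la^2\la^{-1}y_\la\le\ka^p\La_\ka\Theta_\la^{-9/10},\\
\sum_{\mu\le\la}m_\mu(\mu h_\mu)^{2/3}y_\mu\lec\ka^{1/3}\La_\ka m_\la^{2/3}\Theta_\la^{3/5}.
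\end{gather*}
Summing, we find that \eqref{cubic} is $O(\ka^{p-1}\La_\ka^3)$.
\end{proof}

\begin{prop}\label{apriori}
Consider smooth solutions with $\|u_0\|\le m<\|Q\|$.

{\rm(i)} If the data lie in a precompact subset of $H^{1/2}\times H^{-1/2}$, then for each $T$ the solutions are bounded in $C([0,T];H^{1/2}\times H^{-1/2})$.

{\rm(ii)} If $\frac12<s<1$ and $s-1\le r\le0$, then \eqref{growth} holds.
\end{prop}

\begin{proof}
In case (i) put $s=\frac12$. Suppose that
\begin{equation}\label{data}
\sum_{\ka\ge N}\ka^{2s-2}e_\ka(0)\le\delta^2,\qquad\delta N^{1-s}\ge1.
\end{equation}
With a large constant $C_1$, define for $\ka\ge N$
\[
\La_\ka^2:=C_1\Big(\delta^2N^{2-2s}+\sum_{j\ge0}2^{-6j/5}e_{2^j\ka}(0)\Big).
\]
Since $2-2s<\frac65$, we have $\sum_{\ka\ge N}\ka^{2s-2}\La_\ka^2\lec\delta^2$. In particular
\[
\La_\ka\lec\delta\ka^{1-s},\qquad\La_N\sim\delta N^{1-s},\qquad\eta\lec\delta N^{1/2-s}.
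\]
If $\eta\le1$, this defines an envelope. Suppose also that $\sup\La_\mu h_\mu$ is small and that \eqref{boot} holds on $[0,t]$. Then Propositions \ref{fixed} and \ref{ac} give
\[
e_\ka(t)\le C(e_\ka(0)+1)+C(1+t)\omega\La_\ka^2.
\]
Take $C_1=4C$. The function $\sup_\ka e_\ka(t)/\La_\ka^2$ is continuous, so \eqref{boot} holds on $[0,T]$ whenever $(1+T)\omega$ is small. By \eqref{equiv}, we then have
\begin{equation}\label{bd}
\|u(t)\|_{H^s}+\|w(t)\|_{H^{s-1}}\lec\delta N^{1-s}\qquad(0\le t\le T).
\end{equation}

(i) Take $\ell=1$ and $\e=0$. For $\delta\le1$, the numbers $\eta$, $\sup\La_\mu h_\mu$ and $\omega$ are all $O(\delta)$. Choose $\delta\ll(1+T)^{-1}$. By precompactness, \eqref{data} holds for all the data with a single large $N$.

(ii) Now \eqref{data} holds with a fixed $\delta\ge1$ determined by the norm of the data. Take $\e>0$ small and $\ell=2-2s+4\e$. Then $\sup\La_\mu h_\mu\lec N^{-\e}$ and $\omega\lec N^{1-2s+3\e}$. So for large $N$, \eqref{boot} and \eqref{bd} hold up to $T=N^{c_0}$, where $c_0:=2s-1-4\e$.

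It remains to bound $w$ in $H^r$. Enlarge the envelope to $\La_\mu=C\bar\mu^{1-s}$. Suppose that for some $b\in[|r|,1-s]$ we have on $[0,T]$
\[
\|P_{\le\mu}w\|\lec\La_\mu':=N^{1-s}(\bar\mu/N)^b.
\]
This is known for $b=1-s$. Apply Lemma \ref{env} with $L_\mu=(\La'_\mu)^2\bar\mu^{4\e}$, for which $\rho=N^{-\e}$. Then
\[
y_\mu\sim\La_\mu'\bar\mu^{1-s+2\e}\mu^{-1},\qquad\sum_{\mu\le\la}(\mu h_\mu)^{2/3}y_\mu\lec\bar\la^{1-s+2\e}.
\]
Using \eqref{wave} with $k_\mu=h_\mu$ on each unit interval, we get for $\ka\ge N$
\[
\|P_\ka z(t)\|\lec T\ka^{1-2s+4\e}\La_\ka'=(N/\ka)^{c_0}\La'_\ka.
\]
So $b$ can be replaced by $\max\{|r|,b-c_0/2\}$. After finitely many steps $b=|r|$, and the last display then gives $\|w(t)\|_{H^r}\lec N^{1-s}=T^{(1-s)/c_0}$. As $\e$ is arbitrary, \eqref{growth} follows.
\end{proof}

\subsection{Local estimates with a rough wave}

Fix $0<a\le\frac12$ and put $\theta:=a/3$. In this subsection $(u,w)\in C([0,T];H^{s_0}\times H^{-1/2})$ is a solution of \eqref{Z}, for some $s_0\in(\frac12,1)$, with
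\[
\|(u,w)\|_{L^\infty(H^{1/2}\times H^{-1/2})}+\|w_0\|_{H^{-a}}\le R.
\]
Constants may depend on $R,T,a,s_0$, but not on the $H^{s_0}$ norm of $u$. Call $\ell\in[4\theta,\frac65]$ \emph{admissible} if $\|z\|_{L^\infty H^{-b}}\lec1$ for some $0\le b<\ell/2$. Clearly $\frac65$ is admissible.

\begin{lem}\label{loc}
Let $\ell$ be admissible, $0\le\sigma\le\frac23$ and $\ell<1+2\sigma$. Fix $\e>0$ small and then $A$ large. If $N\ge1$, $I\subset[0,T]$, $|I|\le N^{-\ell}$, and $v\in C(I;H^{s_0})$ solves \eqref{linear}, then
\[
\|\mathbf 1_Iv_\mu\|_{Y_\mu}\le c_\mu(\bar\mu/N)^{\ell/2}\mu^{-\sigma}\qquad\text{with}\quad\|c_\mu\|_{\ell^2}\lec\|v\|_{L^\infty_IH^\sigma},
\]
uniformly in $N$ and $I$.
\end{lem}

\begin{proof}
For $\la\sim\mu$, apply Lemma \ref{free} to $\Re w_\lin$ and \eqref{diag} to $\Re z$. Since $a\le\frac{3\ell}4$ and $a\le\frac\ell4+\frac13$,
\begin{equation}\label{Kd}
K_n(\la,\mu)\lec\mu^a\big(L_\mu^{-3/4}+L_\mu^{-1/4}\mu^{-1/3}\big)+\mu^bh_\mu\lec A^{-1/4}.
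\end{equation}
Next, $w$ is bounded in $H^{-a'}$ with $a'=\min\{\frac12,\frac{3\ell}4\}$, and $a'-\frac\ell3\le\frac5{18}$. So for $\la\ge8\mu$, \eqref{off} gives
\begin{equation}\label{Ko}
K_n(\la,\mu)\lec A^{-1/3}\la^{a'-1}\mu^{2/3}\bar\mu^{-\ell/3+\e}\le A^{-1/3}(\mu/\la)^{1/2}.
\end{equation}
For large $A$, the matrix $K_n$ thus has small norm on the space of sequences that are $O(\mu^{1-s_0})$. By Lemma \ref{mod} we may iterate \eqref{sys}, which gives $x\le C\sum_{j\ge0}(CK_n)^jd$ termwise.

Put $y_\mu=(\bar\mu/N)^{\ell/2}\mu^{-\sigma}$. For $\la\ge8\mu$, \eqref{Ko} implies
\[
K_n(\la,\mu)\frac{y_\la}{y_\mu}\lec A^{-1/3}\Big(\frac\mu\la\Big)^{\frac12+\sigma-\frac\ell2},\qquad
K_n(\la,\mu)\frac{y_\mu}{y_\la}\lec A^{-1/3}\la^{a'-\frac13}\bar\la^{-\frac\ell3+\e}\le A^{-1/3}\la^{-\frac1{18}+\e}.
\]
By Schur's test, $K_n$ is also small for the norm $\|x_\mu/y_\mu\|_{\ell^2}$. Finally $\|d_\mu/y_\mu\|_{\ell^2}\lec\|v\|_{L^\infty_IH^\sigma}$, because $|I|\le N^{-\ell}$.
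\end{proof}

\begin{lem}\label{smooth}
The exponent $\ell=4\theta$ is admissible. If $\frac12\le\sigma\le\frac23$ and $\|u\|_{L^\infty H^\sigma}\le R$, then $\|P_\ka z\|_{L^\infty L^2}\lec\ka^{1+\theta-2\sigma}$.
\end{lem}

\begin{proof}
Let $\ell$ be admissible, $N=1$ and $\beta:=\max\{\frac\ell4,\frac{3\ell}4-\frac13\}$. On intervals of length at most $1$, Lemma \ref{loc} gives $\|\mathbf 1_Iu_\mu\|_{Y_\mu}\lec\mu^{\ell/2-\sigma}$. Insert this in \eqref{wave}, with $k_\mu\lec\mu^{\beta-\ell}$ from Lemma \ref{free}. We obtain
\[
\|P_\ka z\|_{L^\infty L^2}\lec\ka^{1+\beta-2\sigma}+\ka^{\frac23+\frac{2\ell}3+\e-2\sigma}\lec\ka^{1+\beta-2\sigma}.
\]
Taking $\sigma=\frac12$, we see that every $\ell'\in[4\theta,\frac65]$ with $\ell'>2\beta$ is admissible. Since $2\beta\le\ell-\min\{2\theta,\frac1{15}\}$, we reach $\ell=4\theta$ in finitely many steps. For this value $\beta=\theta$.
\end{proof}

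For a smooth solution, let $\U(t)$ be the unitary propagator of \eqref{linear} from time $0$ to time $t$.

\begin{lem}\label{prop}
If $(u,w)$ is smooth, then $\|\U(t)\|_{H^s\to H^s}\lec1$ for $0\le s\le1$ and $0\le t\le T$.
\end{lem}

\begin{proof}
By interpolation it suffices to treat $s=1$. We may take $a=\frac12$, $\ell=\frac23$ and $N=1$. By Lemma \ref{smooth}, $z$ is bounded in $H^{-1/3}$. Also $w_0\in H^{-1/2}$, and $|u|^2$ is bounded in $L^2$. Hence
\[
[n]_\la+\la^{-1}[\p_tn]_\la\le\la^{1/2}c_\la,\qquad\|c_\la\|_{\ell^2}\lec1.
\]
For $|I|\le1$, consider the symmetric matrix with entries
\[
(\la/\mu)^{1/2}K_n(\la,\mu)+(\la\mu)^{-1/2}K_{\p_tn}(\la,\mu)\qquad(\la\ge\mu).
\]
For $\la\le4\mu$ the entries are $O(A^{-1/4})$, because the proof of \eqref{Kd} applies equally to $\la^{-1}\p_tn=\la^{-1}|\nabla|\Im(w_\lin+z)$. For $\la\ge8\mu$ they are $O(A^{-1/3}c_\la\mu^{-1/18+\e})$ by \eqref{off}. So the matrix has norm $O(A^{-1/4})$ on $\ell^2$. For a smooth solution $v$ of \eqref{linear}, \eqref{sys} now gives
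\[
\Big|\int_I\!\int\p_tn\,|v|^2\Big|\lec\sum_\mu\mu x_\mu^2\lec\sum_\mu\mu d_\mu^2\lec\|v\|_{L^\infty H^{5/6}}^2.
\]
We have $\frac d{dt}(\|\nabla v\|^2+\int n|v|^2)=\int\p_tn\,|v|^2$ and $|\int n|v|^2|\lec\|v\|_{H^{3/4}}^2$. Thus on $[0,T]$
\[
\|v\|_{L^\infty H^1}^2\lec\|v(0)\|_{H^1}^2+\|v\|_{L^\infty H^1}^{5/3}\|v(0)\|^{1/3},
\]
which proves the claim.
\end{proof}

\begin{prop}\label{tails}
Let $(s,r)$ be as in Theorem \ref{plane}. Consider smooth solutions whose data lie in a precompact subset of $H^s\times H^r$ and satisfy $\|u_0\|\le m<\|Q\|$. They are bounded in $C([0,T];H^s\times H^r)$, and $(1-P_{\le\la})(u,w)\to0$ in this space, uniformly over the family, as $\la\to\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{apriori}(i) and Lemma \ref{prop}, the propagators are uniformly bounded on $H^s$ and on $H^1$. Write $u=\U P_{\le\mu}u_0+\U(1-P_{\le\mu})u_0$. The second term is uniformly small in $H^s$ for large $\mu$, and the first is bounded in $H^1$ for fixed $\mu$. This proves the claims for $u$.

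The claims are clear for $w_\lin$, so it suffices to bound $z$ in $H^{r'}$ for some $r'>r$. If $r<0$, use Lemma \ref{smooth} with $a=|r|$ and $\sigma=\frac12$, and take $r'=-2\theta$. If $r=0$, use it with $\theta=\min\{\frac16,s-\frac12\}$ and $\sigma=\frac12+\theta$, and take $r'=\theta/2$.
\end{proof}

\subsection{Stability}\label{secstab}

\begin{prop}\label{stab}
Let $0<a\le\frac12$, $\theta=a/3$ and $s=\frac12+\theta$. Let $(u,w)$ and $(u',w')$ be solutions bounded by $R$ in $C([0,T];H^s\times H^{-a})$, the second of which is smooth. Then the estimate \eqref{lip} holds on $[0,T]$.
\end{prop}

\begin{proof}
\emph{Step 1: a bilinear estimate.} Let each of $v_1,v_2\in C([0,T];H^s)$ solve \eqref{linear} with potential $n$ or $n'=\Re w'$. We claim that for $|I|\le1$ and $\alpha:=\frac12+\frac\theta4$,
\begin{equation}\label{bil}
\Big|\int_I\!\int(e^{\pm it|\nabla|}\varphi)\,v_1\overline{v_2}\Big|\lec|I|^\alpha\|\varphi\|_{H^{-1/2}}\|v_1\|_{L^\infty H^s}\|v_2\|_{L^\infty L^2}.
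\end{equation}
Normalize the three norms to be $1$. Take $\ell=4\theta$ and a small $\e\le\theta^2$, and define $N$ by $|I|=N^{-4\theta}$. Then $N^\e\le|I|^{-\theta/4}$. By Lemma \ref{smooth} we may apply Lemma \ref{loc} to $v_1$ with $\sigma=s$ and to $v_2$ with $\sigma=0$.

Consider first comparable frequencies $\la\sim\mu$. By the Cauchy--Schwarz inequality for the two sequences $c_\mu$, a uniform bound on the remaining factor suffices. For $\mu>N$, Lemma \ref{free} bounds this factor by
\[
\mu^{1/2}\mu^{-3\theta}(\mu/N)^{4\theta}\mu^{-s}=|I|.
\]
For $\mu\le N$, \eqref{diag} bounds it by $N^\e\mu^{-\theta}\min\{|I|^{1/2},\mu|I|\}\le N^\e|I|^{(1+\theta)/2}$.

Now let $\la\ge8\mu$. Whichever function has the higher frequency, \eqref{off} gives the bound
\[
\frac{\la^{1/2}(\mu h_\mu)^{2/3}}{\la+L_\la^{1/2}}\Big(\frac{\bar\la\bar\mu}{N^2}\Big)^{2\theta}\mu^{-s}.
\]
Summing first in $\mu$, and using $\theta\le\frac16$, we get at most a constant times
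\[
N^\e|I|^{1/3}\sum_{\la\le N}\frac{\la^{2/3-\theta}}{\la+|I|^{-1/2}}+|I|\sum_{\la>N}\la^{-\frac13+\frac{5\theta}3+\e}\lec N^\e|I|^{(1+\theta)/2}.
\]
This proves \eqref{bil}.

\emph{Step 2: Young integration.} Let $\U$ be the propagator for the smooth potential $n'$. Put
\[
X=(f,g):=\big(\U^{-1}(u-u'),\ e^{it|\nabla|}(w-w')\big)\in C([0,T];\mathcal X),\qquad\mathcal X:=L^2\times H^{-1/2}.
\]
Then $\p_tX=\mathcal A(t)X$, with the real-linear operator
\[
\mathcal A(t)(f,g):=-i\Big(\U^{-1}\big[u\,\Re(e^{-it|\nabla|}g)\big],\ e^{it|\nabla|}|\nabla|\Re\big[(u+u')\overline{\U f}\,\big]\Big).
\]
This operator is bounded from $\mathcal X$ to $H^{-3}\times H^{-3}$, uniformly in $t$. By \eqref{bil}, duality and density,
\[
\Big\|\int_I\mathcal A(t)\,dt\Big\|_{\mathcal X\to\mathcal X}\lec|I|^\alpha .
\]
Since $2\alpha>1$, Young's inequality for Stieltjes integrals \cite{Y36} gives, for $F\in C^\alpha(I;\mathcal X)$ and $t_0\in I$,
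\begin{equation}\label{young}
\Big\|\int_I\mathcal A(t)F(t)\,dt\Big\|_{\mathcal X}\lec|I|^\alpha\|F(t_0)\|_{\mathcal X}+|I|^{2\alpha}\|F\|_{\dot C^\alpha(I;\mathcal X)}.
\end{equation}
The Young integral agrees with the ordinary one, because its Riemann sums converge to the latter in $H^{-3}\times H^{-3}$.

We check that $X\in C^\alpha([0,T];\mathcal X)$. For $g$ this follows from the wave equation and \eqref{bil} with $v_1=v_2=u$ and with $v_1=v_2=u'$. For $f$ it then follows from \eqref{young} with $F=(0,g)$. Now \eqref{young} with $F=X$ gives
\[
\|X\|_{\dot C^\alpha(I;\mathcal X)}\lec\|X(t_0)\|_{\mathcal X}+|I|^\alpha\|X\|_{\dot C^\alpha(I;\mathcal X)}.
\]
If $|I|$ is small, depending on $R$ and $T$, then $\sup_I\|X\|_{\mathcal X}\le2\|X(t_0)\|_{\mathcal X}$. Iterating this bound completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $a=\min\{\frac12,3s-\frac32\}$. Then $H^s\times H^r\subset H^{1/2+a/3}\times H^{-a}$. Let $(u_j,w_j)$ be the smooth solutions with data $P_{\le2^j}(u_0,w_0)$. By Propositions \ref{tails} and \ref{stab}, they form a Cauchy sequence in $C([0,T];L^2\times H^{-1/2})$. Their high frequencies are uniformly small by Proposition \ref{tails}, so they converge in $C([0,T];H^s\times H^r)$ for every $T$. The limit solves \eqref{Z}, since $s+r>0$.

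Proposition \ref{stab} also shows that the $(u_j,w_j)$ converge to any other solution in $C([0,T];H^s\times H^r)$ with the same data. This is uniqueness.

The same argument applies to every sequence of smooth data converging to $(u_0,w_0)$ in $H^s\times H^r$. Continuity of the solution map follows by a diagonal argument. Finally, \eqref{lip} and \eqref{growth} follow by passing to the limit in Propositions \ref{stab} and \ref{apriori}(ii). \qed

\subsection{Proof of Theorem \ref{sharp}}

We choose a wave which confines $u$ to a thin strip. Pick $s'>s$ and $0<a<|r|$ with $s'<\frac12+\frac a3$. For large dyadic $\mu$ put
\[
k=2\mu-1,\qquad\nu=\mu^{2a/3},\qquad\delta=\mu^{-s'},
\]
so that $\nu^3\le\mu$ and $\mu\delta^2\le1$. Fix a real $\phi\in C_c^\infty(-1,1)$ with $\int\phi'^2<\int\phi^3$. For $|x_2|\le\pi$ let
\[
u_0=\delta\nu^{1/2}\phi(\nu x_2)\big(e^{i\mu x_1}+e^{i(\mu-k)x_1}\big),\qquad w_0=-2\nu^2\phi(\nu x_2)e^{ikx_1}.
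\]
We compare the resulting solution $(u,w)$ with the solution $(0,w_\lin)$ on $[0,1]$. Their initial distance is $\|u_0\|\sim\delta$. Let $n_\lin=\Re w_\lin$. Summing Fourier coefficients, and using $|\xi|-\xi_1\le\xi_2^2/k$ when $\xi_1=k$, we find
\[
|n_\lin|\lec\nu^2,\qquad|\p_tn_\lin|\lec\mu\nu^2,\qquad|(\p_t+\p_1)n_\lin|\lec\nu^4/\mu.
\]

Translation by $2\pi/k$ in $x_1$ fixes $w_0$ and multiplies $u_0$ by a constant phase. By uniqueness, the frequencies of $w(t)$ have $\xi_1\in k\Z$, and those of $u(t)$ have $\xi_1=\mu+jk$ with $j\in\Z$. Let $\Phi(u)$ be the quadratic form with symbol
\[
|\xi|^2-\xi_1-\mu(\mu-1)=j(j+1)k^2+\xi_2^2\ge0.
\]
Let $D\ge0$ be the multiplier $1-\xi_1/|\xi|$; note that $z$ has mean zero. The energy and momentum identities read
\begin{align}
\frac d{dt}\Big(\|\nabla u\|^2+\int n|u|^2+\tfrac12\|z\|^2\Big)&=\int\p_tn_\lin\,|u|^2=O(\mu\nu^2\delta^2),\label{s1}\\
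\frac d{dt}\Big(\Phi(u)+\int n|u|^2+\tfrac12\langle Dz,z\rangle\Big)&=\int(\p_t+\p_1)n_\lin\,|u|^2=o(\nu^2\delta^2).\label{s2}
\end{align}
At $t=0$ the bracket in \eqref{s2} equals $4\pi\nu^2\delta^2\int(\phi'^2-\phi^3)=:-2c\nu^2\delta^2$, with $c>0$. Fix $C_0$ such that $|\int n_\lin|u|^2|\le C_0\nu^2\delta^2$.

Suppose that $\Phi(u(t))\le2C_0\nu^2\delta^2$, which is true at $t=0$. Apply the one-dimensional Gagliardo--Nirenberg inequality to the modes $j=0,-1$. For the other modes use $H^{1/2}\subset L^4$ and the fact that the symbol of $\Phi$ is $\gec\mu|\xi|$ there. This gives
\[
\|u\|_{L^4}^2\lec\nu^{1/2}\delta^2+\mu^{-1}\nu^2\delta^2\lec\nu^{1/2}\delta^2.
\]
We have $\|\nabla u(t)\|^2\ge(\mu-1)^2\|u_0\|^2$ and $\|\nabla u_0\|^2\le(\mu^2+C\nu^2)\|u_0\|^2$. So \eqref{s1} yields $\|z\|^2\lec\mu\nu^2\delta^2+\|z\|\|u\|_{L^4}^2$, whence $\|z\|\lec\nu$. It follows that $\int|z||u|^2\lec\nu^{3/2}\delta^2$. For large $\mu$, \eqref{s2} now gives
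\begin{equation}\label{s3}
\Phi(u)+\tfrac12\langle Dz,z\rangle+\int n_\lin|u|^2\le-c\nu^2\delta^2.
\end{equation}
In particular $\Phi(u(t))\le C_0\nu^2\delta^2$. By continuity, all these bounds hold on $[0,1]$.

Both solutions tend to zero in $C([0,1];H^s\times H^r)$. Indeed, $\|u\|_{H^1}\lec\mu\delta$ gives $\|u\|_{H^s}\lec\mu^{s-s'}$, and $\|w_\lin\|_{H^r}\lec\mu^{a+r}$. Since $D=1$ on the modes with $\xi_1=0$, we also have $\|z\|_{H^r}\lec\mu^r\nu+\nu\delta\to0$.

Finally, by \eqref{s3},
\[
\frac d{dt}\Im\int z\,\overline{|\nabla|^{-1}w_\lin}=-\int n_\lin|u|^2\ge c\nu^2\delta^2,
\]
while $\||\nabla|^{-1}w_\lin\|_{H^{1/2}}\lec\mu^{-1/2}\nu^{3/2}$. Hence
\[
\frac{\|z(1)\|_{H^{-1/2}}}{\|u_0\|}\gec\mu^{1/2}\nu^{1/2}\delta=\mu^{\frac12+\frac a3-s'}\to\infty .
\]
This proves the theorem. \qed

\section{Global solutions for the nonperiodic case}

We use the following result of Bejenaru, Herr, Holmer and Tataru \cite[Theorem 1.1]{BHHT}. On $\R^2$, data $(u,n,\p_tn)(0)$ in a ball of $L^2\times H^{-1/2}\times H^{-3/2}$ have solutions on a time interval that depends only on the radius of the ball. These solutions are unique in a Bourgain class, which contains the smooth solutions, and they depend continuously on the data.

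\begin{proof}[Proof of Theorem \ref{plane}]
Let $(u_j,w_j)$ be smooth solutions whose data converge to $(u_0,w_0)$ in $H^s\times H^r$. By Proposition \ref{tails} they are bounded in $C([0,T];H^s\times H^r)$. We can therefore apply the quoted theorem finitely many times with a fixed time step. It shows that the solution with data $(u_0,w_0)$ exists on $[0,T]$, and that $(u_j,n_j,\p_tn_j)$ converges to it in $C([0,T];L^2\times H^{-1/2}\times H^{-3/2})$.

Since $|u_j|^2$ converges in $C([0,T];L^1)$, Duhamel's formula shows that $P_1w_j$ converges in $C([0,T];L^2)$. Hence $(u_j,w_j)$ converges in $C([0,T];L^2\times H^{-1/2})$, and by Proposition \ref{tails} also in $C([0,T];H^s\times H^r)$. Continuous dependence and \eqref{growth} follow as in the periodic case.
\end{proof}

\appendix
\section{Proof of Lemma \ref{free}}

Sums below run over the dual lattice of $\Tg$. For $Z=\R^2$, replace sums by integrals and cardinalities by areas.

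\begin{prop}\label{count}
Let $M\ge1$, and let $F,G\ge0$ be supported in $\{|\xi|\sim\mu\}$, or in $\{|\xi|\lec1\}$ if $\mu\sim1$. Fix a sign and put $\Sigma_k:=\{\xi:\ ||\xi|^2-|\xi-k|^2\pm|k||\le M\}$. Then
\[
\sum_k\Big(\sum_{\xi\in\Sigma_k}F(\xi)G(\xi-k)\Big)^2\lec M^{1/2}\Big(1+\frac M\mu\Big)\|F\|_{\ell^2}^2\|G\|_{\ell^2}^2.
\]
\end{prop}

\begin{proof}
If $M\gec\mu^2$, the Cauchy--Schwarz inequality gives the constant $\mu^2\lec M^{3/2}/\mu$. So let $M\ll\mu^2$. After splitting $F$ into boundedly many pieces, we may assume that its support has diameter at most $c\mu$, with $c$ small. Call a set \emph{thin} if it is covered by $O(1)$ rectangles of size $O(M^{1/2})\times O(M/\mu)$. A thin set contains $O(M^{1/2}(1+M/\mu))$ lattice points.

Expanding the square, we must sum $F(\xi)G(\zeta)F(\xi')G(\zeta')$ over $k$ and $\xi,\xi'\in\Sigma_k$, where $\zeta=\xi-k$ and $\zeta'=\xi'-k$. Let $q:=\xi+\zeta'=\xi'+\zeta$. If $|q|\le c\mu$, then $|k|=|\xi+\xi'-q|\sim\mu$.

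(i) \emph{Terms with $|q|\le2M^{1/2}$.} By the inequality $2xy\le x^2+y^2$ and symmetry, we may replace the summand by $F(\xi)^2G(\zeta)^2$. For fixed $\xi,\zeta$, the point $\xi'$ lies in a disc of radius $2M^{1/2}$ and in the strip $\Sigma_k$ of width $O(M/\mu)$. This set is thin.

(ii) \emph{Terms with $|q|>2M^{1/2}$.} Here we replace the summand by $F(\xi)^2G(\zeta')^2$. Fix $\xi,\zeta'$, and hence $q$ and $d:=\xi-\zeta'$. We show that the possible $k$ form a thin set. Adding and subtracting the conditions $\xi,\xi'\in\Sigma_k$ gives
\begin{equation}\label{two}
\big|q\cdot k\pm|k|\big|\le M,\qquad\big||k|^2-d\cdot k\big|\le M.
\end{equation}
Write $k=|k|\omega$ with $|\omega|=1$. As $|q|\ge2$, the function $q\cdot\omega\pm1$ has two zeros on the unit circle, and its modulus is $\gec|q||\omega-\omega_0|$, where $\omega_0$ is the nearer zero. Thus $|k||\omega-\omega_0|\lec M/|q|$.

Suppose that $|q|>c\mu$. Then $k=|k|\omega_0+O(M/\mu)$. Since $|d|\lec\mu$, \eqref{two} gives $|k|(|k|-d\cdot\omega_0)=O(M)$. So $|k|$ is within $O(M^{1/2})$ of $0$ or of $d\cdot\omega_0$, and the set is thin.

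Suppose that $|q|\le c\mu$. Then $|k|\sim\mu$, so $|\omega-\omega_0|\lec M^{1/2}/\mu$, and \eqref{two} gives $k=(d\cdot\omega)\omega+O(M/\mu)$. The curve $\omega\mapsto(d\cdot\omega)\omega$ has first and second derivatives $O(\mu)$. By Taylor's formula the set is again thin.
\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
Replace $\varphi$ by $P_{\le4\la}\varphi$ and normalize $\|\varphi\|=1$. Write $L=L_\mu\sim L_\la$, and split $f,g$ as in \eqref{split}. By symmetry we consider $\mathcal I:=|\iint Vf^{M_1}\overline{g^{M_2}}|$ with $M_1\le M_2$.

Apply Proposition \ref{count}, with $M=2M_2$, to the $L^2_\tau$ norms of the spacetime Fourier transforms of the two pieces. This gives
\begin{equation}\label{b1}
\mathcal I\lec\big(M_2^{1/4}+M_2^{3/4}\mu^{-1/2}\big)(M_1M_2)^{-1/2}.
\end{equation}
For a second bound we argue as in \cite[Lemma 2.5]{K11}. A frequency $\zeta$ of $f^{M_1}$ contributes to the Fourier transform of $Vf^{M_1}$ at $(\tau,\xi)$ only if $|\tau+|\zeta|^2|\lec M_1+\mu$. There are $O(M_1+\mu)$ such $\zeta$ with $|\zeta|\lec\mu$. By the Cauchy--Schwarz inequality, $\|Vf^{M_1}\|\lec(M_1+\mu)^{1/2}\|f^{M_1}\|$. Hence
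\begin{equation}\label{b2}
\mathcal I\lec\big(1+(\mu/M_1)^{1/2}\big)M_2^{-1/2}.
\end{equation}
Use \eqref{b1} for $M_2\le\mu^{4/3}$ and \eqref{b2} otherwise. For each $M_2$ there are $O((M_2/L)^{1/4})$ values of $M_1$. The total is therefore at most a constant times
\[
L^{-3/4}+L^{-1/2}\mu^{-1/6}+L^{-1/4}\mu^{-1/3}.
\]
The middle term is the geometric mean of the other two.
\end{proof}

\end{document}
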